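\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\iv}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\nul}{null}

\begin{document}
\title[Grassmann necklaces and Gaussian elimination]{Grassmann necklaces and separating Ore sets by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casteels and Fryer proved that the Brown--Goodearl algebras $Z_{JK}$ of quantum matrices are centres of localizations, with denominators given by the Grassmann necklace of the $\HH$-prime $K$. We give an elementary proof, valid over any field and for any $q$ which is not a root of unity. It uses linear algebra over division rings and one induction on Young diagrams, and needs no knowledge of the generators, classification or ordering of the $\HH$-primes. We also recover the formula relating necklaces to restricted permutations, and the extensions to $GL_n$ and $SL_n$.
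\end{abstract}
\maketitle

\section{Introduction}

Let $A=\OO_q(M_{m,n})$ be the algebra of quantum matrices over a field $\KK$, where $q\in\KK^\times$ is not a root of unity. The torus $\HH=(\KK^\times)^{m+n}$ acts on $A$ by rescaling rows and columns. This action divides $spec(A)$ into strata, one for each invariant prime ideal (or \emph{$\HH$-prime}) \cite[II.2]{BGbook}.

To describe how the strata fit together, Brown and Goodearl \cite{BG} attached a commutative algebra $Z_{JK}$ to each pair of $\HH$-primes $J\subsetneq K$; see \eqref{eq:Z}. Its definition involves a set of denominators which is not assumed to be Ore. Casteels and Fryer showed that the multiplicative set generated by finitely many quantum minors can be used in its place. The purpose of this paper is to give a simpler proof of their result \cite[Theorem 1.1]{CF}.

\begin{theorem}\label{thm:main} (Theorems \ref{thm:sep} and \ref{thm:centre})
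Let $K$ be an $\HH$-prime of $A$, and let $E_K$ be the multiplicative set generated by the quantum minors in the Grassmann necklace of $K$.
\begin{enumerate}
\item $E_K$ is a denominator set in $A$. It is disjoint from $K$, and it meets every $\HH$-prime which is not contained in $K$.
\item If $J\subseteq K$ is an $\HH$-prime and $E_{JK}$ is the image of $E_K$ in $A/J$, then
\[Z_{JK}=Z\big((A/J)[E_{JK}^{-1}]\big).\]
\end{enumerate}
\end{theorem}

The difficult point is that $E_K$ meets every $\HH$-prime not contained in $K$. In \cite{CF} this is deduced from three substantial results: Casteels' Gr\"obner basis theorem that $\HH$-primes are generated by quantum minors \cite{Cas}, the Goodearl--Launois--Lenagan correspondence with totally nonnegative cells \cite{GLL1,GLL2}, and Oh's description of those cells \cite{Oh}. Fryer and Yakimov \cite{FY} treat a much larger class of algebras, starting from the classification of $\HH$-primes by Demazure modules and the identification of their inclusions with the Bruhat order. Launois, Lenagan and Nolan \cite{LLN} obtain separating Ore sets in quantum Grassmannians from a generation theorem which builds on \cite{Cas}.

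Our proof uses none of these results. From the theory of quantum matrices it takes only complete primality and the basic identities for quantum determinants, listed in \S\ref{ss:qm}. We regard a prime ideal as a matrix over a division ring, and show that inequalities between ranks of certain submatrices force the homogeneous identities of one such matrix to hold for another (Theorem \ref{thm:compare}). The induction looks at a corner entry. If it is nonzero we pivot on it, and if it is zero we delete a row or column. Both operations preserve the rank inequalities.

Several of the ideas have earlier sources. The pivot is a step of Cauchon's deleting derivations algorithm \cite{Cau}, and the alternative at a zero entry is the one behind Cauchon diagrams. Our arrays correspond to the partition subalgebras used in \cite{LLN}. In the commutative setting, rank conditions describe torus orbits of symplectic leaves \cite{BGY} and positroid varieties \cite{KLS}, and the splitting in Lemma \ref{lem:delete} is analogous to a case of the positroid rank formula of \cite{MO}. Lemma \ref{lem:ore} is \v{S}koda's theorem \cite{Sk}; we follow his outline, with Laplace expansion in place of his commutation formulas. The deduction of (2) from (1) is essentially \cite[Lemma 3.9]{BG}. We include proofs of both.

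The paper is arranged as follows. Notation is fixed in \S\ref{s:back}, and Theorem \ref{thm:main} is proved in \S\ref{s:rank}. The last two sections are complements: \S\ref{s:perm} recovers the permutation formula of \cite{CF}, and \S\ref{s:special} treats $\OO_q(GL_n)$ and $\OO_q(SL_n)$.

\section{Background and Notation}\label{s:back}

\subsection{Notation}
We write $\iv{a}{b}=\{i\in\mathbb Z:a\le i\le b\}$, and $\chi(\cdot)$ is $1$ or $0$ according as its argument is true or false. The submatrix of $x$ on a set of positions $R=S\times T$ is $x[R]$ or $x[S,T]$. Over a division ring, rows are multiplied by scalars on the left and columns on the right, so that row rank equals column rank. We write $\nul M$ for the dimension of $\{\psi:M\psi=0\}$.

\subsection{Quantum matrices and quantum minors}\label{ss:qm}
The algebra $A$ is generated by the entries of an $m\times n$ matrix $X=(X_{ij})$, with relations
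\begin{equation}\label{eq:rel}
\begin{gathered}
X_{ij}X_{il}=qX_{il}X_{ij},\qquad X_{ij}X_{kj}=qX_{kj}X_{ij},\qquad X_{il}X_{kj}=X_{kj}X_{il},\\
X_{ij}X_{kl}-X_{kl}X_{ij}=(q-q^{-1})X_{il}X_{kj}
\end{gathered}
\end{equation}
for $i<k$ and $j<l$. Those involving two different columns can be written uniformly: for all $i,k$ and all $j\ne l$,
\begin{equation}\label{eq:uniform}
X_{ij}X_{kl}-q^{\chi(i=k)}X_{kl}X_{ij}=(q-q^{-1})\big(\chi(i<k)-\chi(l<j)\big)X_{il}X_{kj}.
\end{equation}

A noncommutative polynomial in the $X_{ij}$ is \emph{homogeneous} if all its monomials have the same number of letters from each row, and likewise from each column. This grades $A$. Since $\KK$ is infinite, the $\HH$-eigenvectors are the nonzero homogeneous elements, and the $\HH$-invariant ideals are the graded ones.

The quantum determinant of an $r\times r$ matrix of generators is
\[D_q=\sum_{\sigma\in S_r}(-q)^{l(\sigma)}X_{1\sigma(1)}\cdots X_{r\sigma(r)}.\]
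The quantum minor $[S|T]_q$ is the quantum determinant of $X[S,T]$, with $[\emptyset|\emptyset]_q=1$. We use the following standard facts; for the last two see \cite[Chapters 4 and 5]{PW}.
\begin{itemize}
\item[(F1)] $A$ is a noetherian domain, and every prime ideal $P$ of $A$ is completely prime \cite[Theorem 3.2]{GL}. We write $X^P$ for the image of $X$ over the division ring of fractions of $A/P$.
\item[(F2)] Let $M$ be a square submatrix of $X$ with quantum determinant $D_q$. Let $M^\sharp_{jk}$ be $(-q)^{j-k}$ times the minor of $M$ which omits its $k$th row and $j$th column. Then $D_q$ commutes with the entries of $M$, and $M^\sharp M=MM^\sharp=D_q\,\mathrm{Id}$. Two entries in the same row or column of $M^\sharp$ commute up to a power of $q$.
\item[(F3)] Transposition is an isomorphism $\OO_q(M_{m,n})\to\OO_q(M_{n,m})$ taking $[S|T]_q$ to $[T|S]_q$.
\end{itemize}

\begin{lemma}\label{lem:inv}
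For a prime $P$, we have $[S|T]_q\notin P$ if and only if $M=X^P[S,T]$ is invertible.
\end{lemma}
\begin{proof}
If the minor is nonzero modulo $P$, then (F2) supplies an inverse. Conversely, an invertible $M$ has an invertible submatrix of size one less. By induction $M^\sharp\ne0$, so $M^\sharp M\neq0$.
\end{proof}

\subsection{Grassmann necklaces}\label{ss:neck}
For $C\subseteq\iv{1}{m+n}$ put
\[S(C)=\iv1m\setminus C,\qquad T(C)=\{m+n+1-c:c\in C,\ c>m\}.\]
As in \cite{CF}, an $m$-subset $I$ is identified with the minor $\Delta_I=[S(I)|T(I)]_q$.

Given an $m\times n$ matrix $y$ over a division ring, label the $m$ unit column vectors by $1,\dots,m$, and label column $j$ of $y$ by $m+n+1-j$. The vectors with labels in $C$ span a space of dimension
\begin{equation}\label{eq:r}
r_y(C)=|C\cap\iv1m|+\rk y[S(C),T(C)].
\end{equation}
By Lemma \ref{lem:inv}, $\Delta_I\notin P$ exactly when $I$ labels a basis for $y=X^P$.

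\begin{definition}\label{def:neck}
Let $<_c$ be the order $c,c+1,\dots,m+n,1,\dots,c-1$. The \emph{Grassmann necklace} of a prime $K$ is $(I_1,\dots,I_{m+n})$, where $I_c$ is the lexicographically first $m$-subset, with respect to $<_c$, such that $\Delta_{I_c}\notin K$. We write $E_K$ for the multiplicative set generated by the $\Delta_{I_c}$.
\end{definition}

This is Postnikov's definition \cite[\S16]{Pos}, applied to the minors outside $K$. For an $\HH$-prime it therefore gives the necklace of the totally nonnegative cell with the same vanishing minors, which is the one used in \cite{CF}. The cell itself will not be needed.

The lexicographically first basis is found by running through the vectors in order and keeping each one that enlarges the span. Hence, for $y=X^K$,
\begin{equation}\label{eq:greedy}
|I_c\cap C|=r_y(C)\quad\text{whenever $C$ is an initial segment of $<_c$.}
\end{equation}

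\begin{example}
For $m=n=2$ and $K=\langle X_{12}\rangle$ the necklace is $(12,24,34,14)$, so $E_K$ is generated by $X_{11}$, $D_q$ and $X_{21}$.
\end{example}

\section{Denominator sets via rank conditions}\label{s:rank}

\subsection{Arrays and their rims}
Young diagrams are indexed like matrices, with box $(1,1)$ at the top left. A \emph{corner} is a box with no box below it and none to its right.

\begin{definition}
A \emph{$q$-array} of shape $\lambda$ is a family $x=(x_{ij})_{(i,j)\in\lambda}$ in a division algebra over $\KK$, satisfying every relation in \eqref{eq:rel} whose boxes lie in $\lambda$.

A nonempty rectangle $\iv si\times\iv tj\subseteq\lambda$ is a \emph{rim rectangle} if $(i+1,j+1)\notin\lambda$ and at least one of $s,t$ equals $1$.

For $q$-arrays $x,y$ of shape $\lambda$, possibly over different division algebras, we write $x\succeq y$ if $\rk x[R]\ge\rk y[R]$ for every rim rectangle $R$.
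\end{definition}

If $(a,b)$ is a corner and $x_{ab}=0$, the last relation in \eqref{eq:rel} gives $x_{ib}x_{aj}=0$ for all $i<a$ and $j<b$. Thus
\begin{equation}\label{eq:zero}
x_{ab}=0\quad\Longrightarrow\quad\text{row $a$ or column $b$ of $x$ is zero.}
\end{equation}

\subsection{Deleting a row or a column}

\begin{lemma}\label{lem:delete}
The relation $x\succeq y$ is preserved when the same row, or the same column, is deleted from both arrays.
\end{lemma}
\begin{proof}
The transpose of a $q$-array is a $q^{-1}$-array over the opposite ring, with the same ranks. So it suffices to delete a column, say column $b$, of height $a$.

Every rim rectangle of the smaller diagram has the form $S\times T^\circ$, where $T^\circ=T\setminus\{b\}$ and $S\times T$ is a rim rectangle of $\lambda$. (Put column $b$ back if this produces a rectangle inside $\lambda$, and otherwise leave it out.) We may assume $b\in T$, so that $S=\iv si$ with $i\le a$. If column $b$ of $x[S,T]$ is in the span of the other columns, then
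\[\rk x[S,T^\circ]=\rk x[S,T]\ge\rk y[S,T]\ge\rk y[S,T^\circ].\]

Otherwise there is a row vector $\varphi$ with $\varphi\,x[S,T^\circ]=0$ and $\sum_{h\in S}\varphi_hx_{hb}=1$. Let $\psi$ be any column vector with $x[S,T^\circ]\psi=0$. Split $T^\circ$ into $T_1=\{j\in T:j<b\}$ and $T_2=\{j\in T:j>b\}$, and put
\[\alpha_k=\sum_{j\in T_1}x_{kj}\psi_j\quad(k\le a),\qquad \beta_k=\sum_{j\in T_2}x_{kj}\psi_j\quad(k\le i).\]
Then $\alpha_k+\beta_k=0$ for $k\in S$.

Fix $k\le a$. Take relation \eqref{eq:uniform} for $x_{hj}$ and $x_{kb}$, multiply it by $\varphi_h$ on the left and $\psi_j$ on the right, and sum over $h\in S$ and $j\in T^\circ$. On the left-hand side, $\varphi$ kills the first term and $\psi$ kills the second. This leaves
\[0=\sum_{h\in S}\varphi_hx_{hb}\sum_{j\in T^\circ}\big(\chi(h<k)-\chi(b<j)\big)x_{kj}\psi_j,\]
where terms with coefficient zero are omitted. If $k>i$, the inner sum is $\alpha_k$. If $k\le i$, it is $\chi(h<k)(\alpha_k+\beta_k)-\beta_k=-\beta_k$, because $h<k\le i$ forces $k\in S$. Hence $\beta_k=0$ for $k\le i$ and $\alpha_k=0$ for $i<k\le a$. It follows that $\alpha_k=0$ for $k\in S$ as well.

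So the two parts of $\psi$ lie in the kernels of $x[R_1]$ and $x[R_2]$, where
\[R_1=\iv sa\times T_1,\qquad R_2=\iv1i\times T_2.\]
Each of these is empty or a rim rectangle of $\lambda$. Therefore
\[\nul x[S,T^\circ]\le\nul x[R_1]+\nul x[R_2]\le\nul y[R_1]+\nul y[R_2]\le\nul y[S,T^\circ].\]
The last inequality holds because $R_1$ and $R_2$ use disjoint columns and both include the rows $S$.
\end{proof}

\subsection{Pivoting at a corner}
Let $(a,b)$ be a corner of $\lambda$, and let $\lambda'=\lambda\setminus\{(a,b)\}$. For a $q$-array $x$ with $p=x_{ab}\ne0$, define a family $x'$ on $\lambda'$ by
\[x'_{ij}=\begin{cases}x_{ij}-x_{ib}\,p^{-1}x_{aj}&\text{if $i<a$ and $j<b$,}\\ x_{ij}&\text{otherwise.}\end{cases}\]
Let $F_\lambda$ be the free $\KK$-algebra on the letters $X_{ij}$ with $(i,j)\in\lambda$.

\begin{lemma}\label{lem:pivot}
For $q$-arrays of shape $\lambda$ with nonzero $(a,b)$ entry, the following hold.
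\begin{enumerate}
\item For each homogeneous $f\in F_\lambda$ there are finitely many homogeneous $f_r\in F_{\lambda'}$, independent of $x$, such that $f(x)=0$ if and only if every $f_r(x')=0$.
\item $x'$ is a $q$-array.
\item If $x\succeq y$, then $x'\succeq y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first check that
\begin{equation}\label{eq:conj}
p^{-1}x'_{ij}\,p=q^{\chi(i=a)+\chi(j=b)}x'_{ij}.
\end{equation}
Unless $i<a$ and $j<b$, this is one of the relations \eqref{eq:rel}. In the remaining case, $u=x_{ib}p^{-1}x_{aj}$ satisfies $up-pu=(q-q^{-1})x_{ib}x_{aj}=x_{ij}p-px_{ij}$, so $x_{ij}-u$ commutes with $p$.

In $f(x)$, substitute $x_{ab}=p$ and $x_{ij}=x'_{ij}+x'_{ib}p^{-1}x'_{aj}$ for $i<a$, $j<b$. Use \eqref{eq:conj} to move all powers of $p$ to the right. This gives
\[f(x)=\sum_{r\in\mathbb Z}f_r(x')p^r,\]
where $f_r$ is independent of $x$ and homogeneous of degree $\deg f-r\deg X_{ab}$. Let $d$ be the degree of $f$ in row $a$ plus its degree in column $b$. By \eqref{eq:conj}, conjugation by $p$ multiplies $f_r(x')p^r$ by $q^{d-2r}$. These scalars are distinct, so the sum vanishes only if every term does.

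(2) If $f\in F_{\lambda'}$, then $f_0=f$. Apply (1) to the defining relations of shape $\lambda'$.

(3) Let $R=\iv si\times\iv tj$ be a rim rectangle of $\lambda'$. Suppose first that $(i,j)=(a-1,b-1)$. Then $R^+=\iv sa\times\iv tb$ is a rim rectangle of $\lambda$, and $x'[R]$ is the Schur complement of $p$ in $x[R^+]$. Thus $\rk x'[R]=\rk x[R^+]-1$.

Otherwise $R$ is a rim rectangle of $\lambda$, and $i\ge a$ or $j\ge b$. If $i\ge a$, then either $x'[R]=x[R]$, or $R$ includes row $a$ and $x'[R]$ is obtained by subtracting left multiples of that row from higher rows. If $j\ge b$, the same holds with right multiples of column $b$. In both cases $\rk x'[R]=\rk x[R]$. The same equalities hold for $y$, which proves (3).
\end{proof}

\subsection{Comparing two arrays}

\begin{theorem}\label{thm:compare}
Let $x\succeq y$ be $q$-arrays of shape $\lambda$. If $f\in F_\lambda$ is homogeneous and $f(x)=0$, then $f(y)=0$.
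\end{theorem}
\begin{proof}
We use induction on the number of boxes. If there are none, $f$ is a scalar and the claim is clear. Otherwise choose a corner $(a,b)$.

Suppose $y_{ab}=0$. By \eqref{eq:zero}, some row or column of $y$ is zero. Since $f$ is homogeneous, this line contributes a letter to all of its monomials or to none. In the first case $f(y)=0$. In the second, delete the line from both arrays and apply Lemma \ref{lem:delete} and induction.

Suppose $y_{ab}\ne0$. Row $a$ and column $b$ are rim rectangles on which $y$ is nonzero, so $x$ is nonzero on both. By \eqref{eq:zero}, $x_{ab}\ne0$. Lemma \ref{lem:pivot} now gives $x'\succeq y'$ and $f_r(x')=0$ for all $r$. By induction $f_r(y')=0$ for all $r$, and so $f(y)=0$.
\end{proof}

\subsection{The Ore sets $E_K$}

\begin{lemma}\label{lem:ore}
Any multiplicative set generated by quantum minors is a denominator set in $A$.
\end{lemma}
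\begin{proof}
Fix $\Delta=[S|T]_q$. Let $B$ be the set of $z\in A$ such that for every $r\geq0$ there is $s\geq0$ with $\Delta^sz\in A\Delta^r$. Then $B$ is a subalgebra, it contains every element which commutes with $\Delta$ up to a power of $q$, and $\Delta z\in B$ implies $z\in B$.

Let $k\notin S$ and $U=S\cup\{k\}$. For suitable integers $e_i$, the identity $M^\sharp M=D_q\,\mathrm{Id}$ gives
\[\sum_{i\in U}(-q)^{e_i}[U\setminus\{i\}\,|\,T]_q\,X_{il}=\begin{cases}[U\,|\,T\cup\{l\}]_q&\text{if } l\notin T,\\ 0&\text{if } l\in T.\end{cases}\]
(When $l\in T$, form $M$ by adding any further column to $T$, enlarging $n$ if necessary.) By (F2), every minor displayed here commutes with $\Delta$ up to a power of $q$. The term $i=k$ is a nonzero multiple of $\Delta X_{kl}$. So $X_{kl}\in B$ provided that $X_{il}\in B$ for all $i\in S$.

The entries of $X[S,T]$ commute with $\Delta$, so $B$ contains every generator in the columns $T$. By (F3), it also contains every generator in the rows $S$. Applying the previous paragraph again, it contains all the generators, and $B=A$.

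This is the left Ore condition for the powers of $\Delta$. The right Ore condition follows by the mirror argument, using $MM^\sharp$. Both conditions pass to products of minors, one factor at a time, and in a domain they suffice.
\end{proof}

\begin{theorem}\label{thm:sep}
Let $K$ be any prime ideal of $A$. Then $E_K$ is a denominator set disjoint from $K$, and $AgA$ meets $E_K$ for every homogeneous $g\notin K$. In particular, every $\HH$-prime $L\not\subseteq K$ contains one of the necklace minors of $K$.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma \ref{lem:ore} and complete primality.

Suppose that $g$ is homogeneous and $AgA$ misses $E_K$. Choose an ideal $P\supseteq AgA$ maximal among those missing $E_K$. Since $E_K$ is multiplicatively closed, $P$ is prime. Put $x=X^P$ and $y=X^K$. We claim that $x\succeq y$.

A rim rectangle $\iv si\times\iv tj$ of the $m\times n$ diagram equals $S(C)\times T(C)$ for
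\[C=\iv{i+1}{m}\ \cup\ \iv{m+n+1-j}{m+n+1-t}\ \cup\ \iv1{s-1}.\]
Since $i=m$ or $j=n$, the first piece is empty or immediately precedes the second. Since $s=1$ or $t=1$, the third is empty or follows the second cyclically. So $C$ is an initial segment of some order $<_c$. As $\Delta_{I_c}\notin P$, the set $I_c$ labels a basis for $x$. By \eqref{eq:greedy},
\[r_x(C)\ge|I_c\cap C|=r_y(C),\]
and the claim follows from \eqref{eq:r}.

Lift $g$ to a homogeneous element of the free algebra. It vanishes on $x$, so by Theorem \ref{thm:compare} it vanishes on $y$. That is, $g\in K$, which proves the second assertion.

Finally, an $\HH$-prime $L\not\subseteq K$ contains a homogeneous element outside $K$. Hence it meets $E_K$, and by complete primality it contains one of the generators.
\end{proof}

Let $J\subseteq K$ be $\HH$-primes, and let $A_J$ be the localization of $A/J$ at all of its nonzero homogeneous elements. Since $K$ is completely prime, the definition in \cite[Definition 3.8]{BG} reads
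\begin{equation}\label{eq:Z}
Z_{JK}=\{z\in Z(A_J): zg\in A/J\text{ for some homogeneous } g\in (A/J)\setminus(K/J)\}.
\end{equation}

\begin{theorem}\label{thm:centre}
The image $E_{JK}$ of $E_K$ is a denominator set in $A/J$, and $Z_{JK}=Z\big((A/J)[E_{JK}^{-1}]\big)$.
\end{theorem}
\begin{proof}
Write $B=A/J$. The set $E_{JK}$ inherits the Ore conditions, and consists of homogeneous elements of the domain $B$ lying outside $K/J$. So $B[E_{JK}^{-1}]$ exists and is a subring of $A_J$.

A central element $z$ of $B[E_{JK}^{-1}]$ commutes with $B$, so it is central in $A_J$. It satisfies $ze\in B$ for some $e\in E_{JK}$, and so $z\in Z_{JK}$.

Conversely, let $z\in Z_{JK}$, with $g$ as in \eqref{eq:Z}. Since $z$ is central, $z(BgB)\subseteq B$. By Theorem \ref{thm:sep}, $BgB$ contains some $e\in E_{JK}$. Then $z=(ze)e^{-1}$ lies in $B[E_{JK}^{-1}]$, and is central there.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

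\section{Necklaces via restricted permutations}\label{s:perm}

Pivoting also gives a quick proof of the permutation formula in \cite[Theorems 4.6 and 4.7]{CF}, which is used there to identify $E_K$ with the set constructed in \cite{FY}.

The Cauchon diagram of an $\HH$-prime $K$ is produced by the following algorithm \cite{Cau}, \cite[\S3]{GLL2}. Start with $z=X^K$ and remove the boxes in reverse lexicographic order. On reaching $(a,b)$, if $z_{ab}\ne0$, colour the box white and replace $z$ by $z'$. If $z_{ab}=0$, colour it black and discard that entry. The \emph{restricted permutation} $v$ of $K$ is the product of the adjacent transpositions $s_{m-a+b}$ over the black boxes $(a,b)$, written in lexicographic order and composed from right to left.

For an array $z$ arising in this process, let $(i_k,j_k)$, $0\le k\le m+n$, be the lattice points along its southeast boundary from $(m,0)$ to $(0,n)$. Thus $k=m-i_k+j_k$. In the matrix $z[\iv1{i_k},\iv1{j_k}]$, let $S_k$ be the set of rows not in the span of the rows below them. Let $T_k$ be the set of columns not in the span of the columns to their right.

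\begin{theorem}
For $z=X^K$ and $1\le k<m+n$, we have $\Delta_{I_{m+n+1-k}}=[S_k|T_k]_q$ and
\begin{equation}\label{eq:perm}
v\iv1k=\iv1{m-i_k}\ \cup\ (m+1-S_k)\ \cup\ \big(m+(\iv1{j_k}\setminus T_k)\big).
\end{equation}
\end{theorem}
\begin{proof}
The order $<_{m+n+1-k}$ begins with the unit vectors $i_k+1,\dots,m$, then the columns $j_k,\dots,1$, then the unit vectors $1,\dots,i_k$. By \eqref{eq:r} and \eqref{eq:greedy}, the necklace keeps exactly the columns in $T_k$ and the unit vectors outside $S_k$. This is the first assertion.

We prove \eqref{eq:perm} for all $0\le k\le m+n$ and every array in the algorithm, with $v$ formed from the black boxes of that array. It is clear for the empty array. In general, let $(a,b)$ be the last box and put $k=m-a+b$. Removing this box moves the $k$th boundary point from $(a,b)$ to $(a-1,b-1)$, and fixes the others.

For an index $l\ne k$, neither side of \eqref{eq:perm} changes. Indeed, $s_k$ preserves $\iv1l$, and the upward row operations and leftward column operations in Lemma \ref{lem:pivot}(3) preserve $S_l$ and $T_l$. So these cases hold by induction.

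If $(a,b)$ is white, pivoting leaves $v$ unchanged and removes $a$ from $S_k$ and $b$ from $T_k$. Again neither side changes.

If $(a,b)$ is black, then column $b$ or row $a$ is zero by \eqref{eq:zero}. This line stays zero, so all its boxes are black. In the first case $v(k)=m+b$ and $(S_k,T_k)=(S_{k-1},T_{k-1})$, so the formula for $k$ follows from that for $k-1$. In the second case $v(k+1)=m+1-a$ and $(S_k,T_k)=(S_{k+1},T_{k+1})$, so it follows from that for $k+1$.
\end{proof}

\section{Application to $\OO_q(GL_n)$ and $\OO_q(SL_n)$}\label{s:special}

Take $m=n$, and let $R$ be either $\OO_q(GL_n)=A[D_q^{-1}]$ or $\OO_q(SL_n)=A/\langle D_q-1\rangle$. The torus acting on $R$ is $\HH$ in the first case, and the stabilizer of $D_q$ in $\HH$ in the second. Let $\pi:A\to R$ be the natural map.

\begin{corollary}
Let $K$ be an invariant prime of $R$, and put $P=\pi^{-1}(K)$ and $E=\pi(E_P)$. Then $E$ is a denominator set which misses $K$ and meets every invariant ideal not contained in $K$. For each invariant prime $J\subseteq K$, we have $Z_{JK}=Z\big((R/J)[E^{-1}]\big)$.
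\end{corollary}
\begin{proof}
The ideal $P$ is prime, and the Ore conditions pass from $A$ to the domain $R$. Every torus eigenvector in $R$ is a central unit times $\pi(g)$, for some homogeneous $g\in A$. For $GL_n$ this follows by clearing denominators. For $SL_n$, an eigenvector is a sum of images of homogeneous elements whose degrees differ by multiples of $\deg D_q$, and we equalize the degrees by multiplying by powers of $D_q$. Now apply Theorem \ref{thm:sep} to $P$, and repeat the proof of Theorem \ref{thm:centre}.
\end{proof}

These are the sets of \cite[\S5.2]{CF}. For $GL_n$, the ideal $P$ is the $\HH$-prime used there. For $SL_n$, they use the $\HH$-prime $K_0$ with $P=K_0+\langle D_q-1\rangle$. It contains the same minors as $P$, because no nonzero multiple of $D_q-1$ in the graded domain $A/K_0$ is homogeneous.

\end{document}
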